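\documentclass[11pt,oneside]{article}

\usepackage{amsmath,amssymb}
\usepackage{theorem}
\usepackage[a4paper,margin=2.5cm]{geometry}

\newcommand{\C}{\mathbb C}
\newcommand{\lig}{\mathfrak g}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}

\newtheorem{lem}{Lemma}[section]
\newtheorem{teo}[lem]{Theorem}
\newtheorem{pro}[lem]{Proposition}
{\theorembodyfont{\rmfamily}
\newtheorem{oss}[lem]{Remark}
\newtheorem{defi}[lem]{Definition}}

\newenvironment{D}{\par\noindent{\em Proof: }}{\nopagebreak\hfill$\blacksquare$\par\medskip}

\title{A short proof of locally conformal K\"ahler reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the reduction theorem for locally conformal K\"ahler
manifolds, due to Biquard and Gauduchon and to Gini, Ornea and Parton. We obtain
the reduced metric from one global formula, and holomorphic coordinates on the
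quotient from local first integrals of the action. We use no gluing of local
metrics, no connection and no covering space, and we quote neither K\"ahler
reduction nor the Newlander--Nirenberg theorem. The group need not be compact or
preserve a metric. We then recover the K\"ahler and the compact Vaisman cases,
and compute an example.
\end{abstract}

\section{Introduction}

The reduction of J.~Marsden and A.~Weinstein \cite{MW} produces a symplectic
manifold by dividing the zero set of a momentum map by the symmetry group. When
the original manifold is K\"ahler and the group acts by isometries, the quotient
is K\"ahler too \cite{GS,Kir,HKLR}.

A Hermitian metric is {\em locally conformal K\"ahler}\/ if it becomes K\"ahler
near each point after multiplication by a positive function. The natural
symmetries of such a structure preserve only the conformal class. Hence the
metric itself does not in general descend to a quotient.

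Reduction is nevertheless possible. S.~Haller and T.~Rybicki \cite{HR} treated
the locally conformal symplectic case, and R.~Gini, L.~Ornea and M.~Parton proved
the locally conformal K\"ahler reduction theorem in \cite[Theorem~4.1]{GOP}. They
pull the fundamental form back by local sections, compare the resulting forms by
means of two horizontal distributions, and glue them using a lemma on conformal
tensors. For the complex structure they refer to the computation of the Nijenhuis
tensor in the K\"ahler case. An earlier unpublished construction of O.~Biquard
and P.~Gauduchon, presented in \cite[section~5]{GOP}, reduces instead the density
bundle and the Weyl connection.

A third approach is due to Gini, Ornea, Parton and P.~Piccinni
\cite[section~3]{GOPP}. It lifts the action to the universal cover, applies
K\"ahler reduction there, and studies the action of the deck group on the result.
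M.~Stanciu \cite{Sta} deals with arbitrary regular values by reducing along a
foliation, for groups that preserve the fundamental form or, under further
conditions, are compact. A recent account is \cite[section~35.1.2]{OV}.

Our proof rests on two observations. The first is that every point of an orbit
determines a scalar product on the same tangent space of the quotient, and that
these scalar products are proportional. Dividing each by its trace, with respect
to any Riemannian metric on the quotient, makes them {\em equal}. This gives the
reduced metric globally, with nothing to compare or glue. The second is that the
complexified fundamental fields admit a local holomorphic first integral $F$, by
the Frobenius theorem. If $s$ is {\em any}\/ local section of the quotient map
with values in the domain of $F$, then $F\circ s$ gives holomorphic coordinates,
and the same $s$ pulls a local K\"ahler form back to a local K\"ahler form. Thus
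both the Nijenhuis computation and the Newlander--Nirenberg theorem, which turns
that computation into charts, become unnecessary.

Both observations adapt classical ideas. The first is a form of the principle
that a proper conformal action preserves a metric in the conformal class, see
\cite{Ale}. As for the second, the description of a K\"ahler quotient by
complexified orbits goes back to V.~Guillemin and S.~Sternberg \cite{GS} and
F.~Kirwan \cite{Kir}; see \cite{HS} for later developments, and \cite{HW} for
Hermitian metrics and compact groups. That a real transversal to a holomorphic
foliation is a complex manifold was used by A.~Haefliger \cite{Hae} and by
J.-J.~Loeb and M.~Nicolau \cite{LN}. We need only this local fact, and no action
of a complexified group. Our contribution is to combine these ideas into a direct
proof of the full theorem.

In section~\ref{lck} we fix notation and state the two textbook theorems on which
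the proof depends. Section~\ref{momentum} contains the usual linear algebra of the
zero level, and section~\ref{theorem} the proof. The remaining sections
illustrate the construction: in section~\ref{compat} we recover K\"ahler and
Vaisman reduction, and in section~\ref{hopf} we reduce a Hopf manifold explicitly.

\section{Locally conformal K\"ahler manifolds}\label{lck}

Manifolds are smooth, Hausdorff and second countable. Let $(M,J)$ be a complex
manifold of complex dimension $n$, let $g$ be a Hermitian metric, and let
$\Omega=g(J\cdot,\cdot)$ be its fundamental form. We write $a\sim b$ when two
tensors differ by a positive smooth factor.

\begin{defi}
The triple $(M,[g],J)$ is {\em locally conformal K\"ahler}\/ if every point has a
neighborhood on which $\Omega\sim\Omega_0$ for some closed form $\Omega_0$. Its
group of conformal biholomorphisms is denoted by $\Aut(M)$.
\end{defi}

The condition is empty in complex dimension at most one. We allow these
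dimensions for quotients, but assume $n\geq2$ for $M$. Writing locally
$\Omega=e^\alpha\Omega_0$, the forms $d\alpha$ then define a global closed form
$\omega$, the {\em Lee form}, and $d\Omega=\omega\wedge\Omega$.

We shall use the following standard results, see \cite[Theorem~21.10]{Lee} and
\cite[Theorem~2.26]{Voi}.

\begin{teo}[Quotient manifold theorem]\label{quotient}
If a Lie group $G$ acts smoothly, freely and properly on a manifold $Z$, then
$Z/G$ is a manifold of dimension $\dim Z-\dim G$, and the projection is a
submersion. In particular, a smooth local section passes through each point
of $Z$.
\end{teo}

\begin{teo}[Frobenius]\label{frobenius}
On a complex $n$-manifold, let $\mathcal D$ be a holomorphic subbundle of rank
$k$ of the holomorphic tangent bundle, closed under brackets. Then every point has
a neighborhood $U$ with a holomorphic submersion $F\colon U\to\C^{n-k}$ such that
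$\ker F_*=\mathcal D|_U$.
\end{teo}

\section{The momentum map and its zero level}\label{momentum}

Let $G\subset\Aut(M)$ be a Lie subgroup of dimension $k$. We use the same letter
for an element of its Lie algebra $\lig$ and for the corresponding fundamental
field, and we put $\lig(x)=\{X_x: X\in\lig\}$.

\begin{defi}[\cite{VaiLCS,HR,GOP}]
The action is {\em twisted Hamiltonian}\/ if there is a smooth map
$\mu\colon M\to\lig^*$, the {\em momentum map}, whose components
$\mu^X=\langle\mu,X\rangle$ satisfy
\begin{equation}\label{moment}
\iota_X\Omega=d\mu^X-\mu^X\omega,\qquad \Omega(X,Y)=\mu^{[X,Y]}
\qquad (X,Y\in\lig).
\end{equation}
\end{defi}

The second equation says that $X\mapsto\mu^X$ is a homomorphism for the twisted
Poisson bracket; the sign convention for $[X,Y]$ will play no role. Put
\[
Z=\mu^{-1}(0),\qquad E_x=\bigl(\lig(x)+J\lig(x)\bigr)^\perp\subset T_xM
\quad (x\in Z).
\]
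Replacing $g$ by $e^\alpha g$ replaces $\mu$ by $e^\alpha\mu$, and changes neither
$Z$ nor $E$. Each $E_x$ is $J$-invariant.

\begin{oss}\label{invariant}
A connected group $G$ always preserves $Z$. Indeed, \eqref{moment} gives
$Y\mu^X=\mu^{[X,Y]}+\omega(Y)\mu^X$. So $\mu$ solves a homogeneous linear
differential equation along each integral curve of $Y$, and vanishes on the whole
curve if it vanishes at one point. For a disconnected group, invariance of $Z$ is
part of the hypothesis that $G$ acts on $Z$.
\end{oss}

\begin{lem}\label{splitting}
Suppose that $G$ acts freely on $Z$. Then $0$ is a regular value of $\mu$, the
spaces $E_x$ form a smooth $G$-invariant bundle, and there are orthogonal
decompositions
\[
T_xM=E_x\oplus\lig(x)\oplus J\lig(x),\qquad T_xZ=E_x\oplus\lig(x).
\]
In particular $\Omega(\lig(x),T_xZ)=0$.
\end{lem}

\begin{D}
At $x\in Z$, equation \eqref{moment} reads $d_x\mu^X=g(JX_x,\cdot)$. By freeness,
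$X_x\neq0$ for $X\neq0$. Hence $d_x\mu$ is onto and $T_xZ=(J\lig(x))^\perp$. Since
$\lig(x)\subset T_xZ$, both decompositions follow. The bundle $E$ is smooth
because $\lig+J\lig$ has constant rank along $Z$. It is invariant because $G$
preserves the orbits, $J$ and orthogonality.
\end{D}

\section{The reduction theorem}\label{theorem}

\begin{teo}[Biquard \& Gauduchon; Gini, Ornea \& Parton]\label{main}
Consider a twisted Hamiltonian action of a Lie group $G\subset\Aut(M)$ on a
locally conformal K\"ahler manifold $(M,[g],J)$, and assume that $G$ acts freely
and properly on $Z=\mu^{-1}(0)$. Write $i\colon Z\to M$ for the inclusion and
$\pi\colon Z\to N=Z/G$ for the projection. Then $N$ carries exactly one locally
conformal K\"ahler structure $([\bar g],\bar J)$ such that
\begin{equation}\label{condition}
\bar J\circ\pi_*=\pi_*\circ J\quad\text{and}\quad\pi^*\bar g\sim i^*g
\qquad\text{on }E.
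\end{equation}
Its fundamental form satisfies $\pi^*\bar\Omega\sim i^*\Omega$ on all of $TZ$.
\end{teo}

\begin{D}
By Theorem~\ref{quotient} and Lemma~\ref{splitting}, $N$ is a manifold of real
dimension $2m$, where $m=n-k$, and $\ker\pi_*=\lig(x)$ at $x$. So $\pi_*$
restricts to isomorphisms
\[
p_x\colon E_x\longrightarrow T_{\pi(x)}N.
\]
Hence \eqref{condition} determines $\bar J$ and $[\bar g]$, which proves
uniqueness. For existence we may assume $m>0$.

\smallskip
{\em The metric.} Transport $J$ and $g$ by $p_x$ to a Hermitian structure
$(J^x,g^x)$ on the vector space $T_{\pi(x)}N$. For $h\in G$ we have
$p_{hx}\circ h_*=p_x$, and $h_*$ is complex linear and conformal. Therefore
$J^{hx}=J^x$, and $g^{hx}$ is a positive multiple of $g^x$. Choose any Riemannian
metric $r$ on $N$, and let $\tr_r$ denote the trace with respect to $r$. Then
\begin{equation}\label{formula}
\bar J_{\pi(x)}=J^x,\qquad \bar g_{\pi(x)}=\frac{g^x}{\tr_r g^x}
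\end{equation}
depend only on $\pi(x)$. Letting $x$ run through a local section shows that they
are smooth. They form an almost Hermitian structure satisfying \eqref{condition},
with conformal factor $f(x)=1/\tr_r g^x$. Moreover
\begin{equation}\label{forms}
\pi^*\bar\Omega=f\,i^*\Omega,
\end{equation}
since the two sides agree on $E$ and vanish when one argument lies in $\lig(x)$.

\smallskip
{\em The charts.} Fix $x_0\in Z$. As $G$ acts by biholomorphisms, the fields
$X^{1,0}=\frac12(X-\sqrt{-1}JX)$, for $X\in\lig$, are holomorphic and satisfy
$[X^{1,0},Y^{1,0}]=[X,Y]^{1,0}$. Those coming from a basis of $\lig$ are
independent over $\C$ at $x_0$, by Lemma~\ref{splitting}, and hence near $x_0$.
Theorem~\ref{frobenius} gives a neighborhood $U\subset M$ of $x_0$ and a
holomorphic submersion
\[
F\colon U\to\C^m\qquad\text{with real kernel}\qquad\ker F_*=\lig\oplus J\lig.
\]
Let $s$ be a section of $\pi$ near $\pi(x_0)$ with values in $U\cap Z$. If $x$ is
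in the image of $s$ and $v\in E_x$, then $s_*\pi_*v-v$ lies in
$\ker\pi_*=\lig(x)\subset\ker F_*$. Thus
\[
(F\circ s)_*\circ p_x=F_*|_{E_x}.
\]
Both $p_x$ and $F_*|_{E_x}$ are complex linear isomorphisms, the latter because
$E_x$ is a complex complement of $\ker F_*$. So $(F\circ s)_*$ is a complex linear
isomorphism at every point. After shrinking its domain, $F\circ s$ is therefore a
chart carrying $\bar J$ to the standard structure of $\C^m$. Transition maps
between such charts have complex linear differentials, so $(N,\bar J)$ is a
complex manifold.

\smallskip
{\em The local K\"ahler forms.} Take $U$ so small that $\Omega\sim\Omega_0$ on
$U$, with $\Omega_0$ closed. By \eqref{forms},
\[
\bar\Omega=s^*\pi^*\bar\Omega\sim s^*\Omega\sim s^*\Omega_0,
\]
and $s^*\Omega_0$ is closed. Hence $(N,[\bar g],\bar J)$ is locally conformal
K\"ahler.
\end{D}

\begin{oss}
In \cite{GOP} the characterizing condition is written $\pi^*\bar g\sim i^*g$,
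with $\bar J$ induced from $E$ as above. Since $\pi^*\bar g$ vanishes along the
orbits, that condition is to be read on $E$, or equivalently on fundamental
forms, as is done in the proof given there. The hypothesis in \cite{GOP} that $0$
be a regular value holds automatically, by Lemma~\ref{splitting}. So
Theorem~\ref{main} is the full statement of \cite[Theorem~4.1]{GOP}.
\end{oss}

\section{Compatibility with K\"ahler and Vaisman reduction}\label{compat}

The results of this section are known, see \cite{GOP,GOPP}, where the Vaisman case
is obtained through Sasaki geometry. We show how they follow from the
construction above.

Keep the hypotheses of Theorem~\ref{main}, with $Z$ non-empty, and suppose in
addition that $G$ preserves $g$. Then $g^{hx}=g^x$, so we may omit the denominator
in \eqref{formula}. In this section $\bar g$ denotes the resulting metric, for
which $f=1$.

\begin{pro}\label{lee}
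If $g$ is K\"ahler, so is $\bar g$. In general, if $m\geq2$, the Lee form of
$\bar g$ satisfies $\pi^*\bar\omega=i^*\omega$.
\end{pro}

\begin{D}
The first claim follows from $\bar\Omega=s^*\Omega$. Differentiating
$\pi^*\bar\Omega=i^*\Omega$ gives
$(\pi^*\bar\omega-i^*\omega)\wedge i^*\Omega=0$. A $2$-form whose product with a
non-zero $1$-form vanishes has rank at most $2$, whereas $i^*\Omega$ has rank
$2m\geq4$. This proves the second claim.
\end{D}

A locally conformal K\"ahler metric on a compact manifold is {\em Vaisman}\/ if
its Lee form is parallel and nowhere zero. The flow of the dual vector field
$B=\omega^\sharp$ then consists of holomorphic isometries \cite{VaiGHM,DO}.

\begin{pro}
If $M$ is compact, $g$ is Vaisman and $m\geq2$, then $\bar g$ is Vaisman.
\end{pro}

\begin{D}
The group $G$ preserves $g$ and $J$, hence $B$, so it commutes with the flow
$\phi_t$ of $B$. By \eqref{moment}, the function $u=\phi_t^*\mu^X-\mu^X$ satisfies
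$du=u\omega$. As $\omega$ has no zeros, $u$ vanishes at its maximum and at its
minimum, so $u=0$. Thus $\phi_t$ preserves $Z$ and $E$, and descends to a flow of
isometries of $\bar g$, generated by $\pi_*B$.

By Proposition~\ref{lee}, $\omega$ vanishes on $\lig(x)$ for $x\in Z$. Hence
$B_x\in E_x$, and $\pi_*B$ is nowhere zero and $\bar g$-dual to $\bar\omega$. A
closed $1$-form dual to a Killing field is parallel.
\end{D}

\section{An example: a circle action on a Hopf manifold}\label{hopf}

We revisit an example from \cite[section~8]{GOP}. Let $n\geq3$, and let $M$ be
the quotient of $\C^n\smallsetminus0$ by $z\mapsto2z$, with
\[
\Omega=|z|^{-2}d\lambda,\qquad
\lambda=\frac{\sqrt{-1}}4\sum_j(z_j\,d\bar z_j-\bar z_j\,dz_j).
\]
Write $z=(z_1,z')$ and let $\zeta\in S^1$ act by
$(z_1,z')\mapsto(\zeta^{-1}z_1,\zeta z')$. This action is free and isometric,
with momentum map $\mu=(|z_1|^2-|z'|^2)/(2|z|^2)$. Along the cone $|z_1|=|z'|$, a
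first integral and a section are
\[
F(z)=z_1z',\qquad s(w)=\bigl(|w|^{1/2},\,|w|^{-1/2}w\bigr),
\qquad w\in\C^{n-1}\smallsetminus0.
\]
Here $F\circ s$ is the identity, and the image of $s$ meets each circle orbit in
the cone exactly once. Since $F(2z)=4F(z)$, the reduced complex manifold is the
Hopf manifold obtained by dividing $\C^{n-1}\smallsetminus0$ by $w\mapsto4w$.
Finally $|s(w)|^2=2|w|$ and
$s^*\lambda=\frac{\sqrt{-1}}2(\bar\partial-\partial)|w|$, so the reduced
fundamental form is
\[
\bar\Omega=s^*\Omega=\frac{\sqrt{-1}\,\partial\bar\partial|w|}{2|w|}.
\]

\end{document}
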